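# Information Velocity of Cascaded Channels with Noisy Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stream of bits is relayed along an infinite line of identical channels, each paired with a noisy backward link. We determine how fast the stream can travel when its rate $R$ is close to the capacity $C$. For every discrete memoryless channel with dispersion $\mathsf V>0$, and for the peak-limited Gaussian channel, the information velocity is asymptotic to $C(C-R)/\mathsf V$. Below this velocity, the optimal error exponent converges to an explicit function that is the same for all channels. Both limits are attained with backward links of any positive capacity. Neither improves if every node observes everything downstream of it without noise. We also show that $t$ time steps carry $tC-(2+o(1))\sqrt{\mathsf Vrt}$ nats across $r$ channels whenever $1\ll r\ll t$. The schemes use common randomness.

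## I. Introduction

Many systems carry data through a long chain of relays, and the time spent on the way often matters as much as the throughput. Capacity is silent about this time: a cascade of identical channels has the capacity $C$ of one channel, whatever its length. The *information velocity* (IV), so named by Polyanskiy (see [2]), measures it. It is the largest number of hops per time step at which data can advance with vanishing error probability.

For one bit sent over binary symmetric channels, Rajagopalan and Schulman [3] proved that the IV is positive. Ling and Scarlett [4] found its order for very weak and very strong noise.

Exact values are known for erasure channels. Domanovitz, Philosof and Khina [5] treated a packet stream with acknowledgments as a tandem of queues. Chen and Wang [6] pointed out that a relay with an empty queue needs a way of saying so. They used last-passage percolation to analyze relays that know the global erasure pattern, and they found the IV of short messages without feedback.

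For Gaussian channels with noiseless local feedback, Domanovitz, Khina, Philosof and Kochman [1] showed that a stream of rate $R<C$ can move at velocity $e^{2(C-R)}-1$, with exponentially small error probability; see also Inovan [7]. They left two questions open: finding converse bounds, and handling noisy feedback. To our knowledge, the streaming IV has not been determined, even near capacity, for any of these non-erasure channels.

In this work, we address both questions near capacity, for discrete channels and for Gaussian channels with bounded inputs. With $\mathsf V$ the channel dispersion, we prove that

$$\lim_{R\uparrow C}\frac{\mathrm{IV}(R)}{C-R}=\frac{C}{\mathsf V}. \tag{1}$$

At a fraction $\beta\in(0,1)$ of this velocity, the optimal error exponent per hop converges to

$$\mathcal E(\beta)=\frac{2\sqrt{1-\beta}}{\beta}-\log\frac{1+\sqrt{1-\beta}}{1-\sqrt{1-\beta}}. \tag{2}$$

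The quality of the feedback enters neither formula. We also find the largest message that crosses a long cascade by a given deadline. Under the mean power constraint of [1], our scheme gives a positive IV at every rate below capacity, with arbitrarily noisy feedback.

Our approach is to make each channel act as a queue served at the pace of its information density. The link between feedback, queues and delay goes back to Sahai [8], and that between long tandems and Brownian percolation to Glynn and Whitt [9]. Our code overlaps consecutive packets, in the spirit of list reduction [10] and posterior matching [11], and its analysis uses a contraction argument in the style of [12]. Errors are repaired by backspacing, tree codes and hash comparisons, which come from interactive coding [3], [13], [14]. The converse applies the change of measure of [15] to a family of moving cuts. It must handle the control that feedback gives over the variance of the information density, a phenomenon studied for one channel in [16].

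Section II defines the problem and Section III outlines the argument. Section IV treats one channel and Section V the cascade. Section VI gives the converse and the main theorems, and Section VII concludes. The proofs are in the appendices.

### Notation

Logarithms are natural. We write $\mathbb D$ for divergence, $h_{\mathrm b}$ for binary entropy, $x^+=\max\{x,0\}$, and $\delta=C-R$. The letter $c$ denotes a positive constant that may change from line to line. In the achievability proofs, $c$ and the constants in $O(\cdot)$ depend only on the channels.

## II. Problem Statement

### A. Communication Model

*Causal source.* The bits $B(1),B(2),\ldots$ are independent and uniform. Bit $i$ reaches node $0$ at time $t_i=\lceil i\log 2/R\rceil$.

*Channels.* Channel $r\ge1$ leads from node $r-1$, its *sender*, to node $r$, its *receiver*. At time $t$ it has input $X_r(t)$ and output $Y_r(t)$. The channels are independent and memoryless, with a common law $W_x(y)=W(y|x)$. This law is either a discrete memoryless channel, or $Y=X+Z$ with standard Gaussian $Z$ and inputs in a compact subset of $\mathbb R$.

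The capacity-achieving output law $Q$ is unique. We have $\mathbb D(W_x\|Q)\le C$, with equality almost surely under every capacity-achieving input law. Put

$$\imath(x,y)=\log\frac{W(y|x)}{Q(y)},\qquad V_x=\operatorname{Var}\big(\imath(x,Y)\mid X=x\big),\qquad \mathsf V=\min_P\int V_x\,dP,$$

where the minimum is over capacity-achieving laws $P$. We assume $C>0$ and $\mathsf V>0$.

Let $Q'$ be the average of $Q$ and any output law $P'W$. Then $\log(W/Q')$ is bounded in the discrete case and is $O(1+|y|)$ in the Gaussian case. Hence it has exponential moments uniformly in $x$, and its mean and variance are continuous in $x$.

*Noisy feedback.* Each channel is paired with an independent memoryless link from its receiver to its sender, used once per time step. These links have a common law with positive capacity. Hops are *delayed*: a transmission at time $t$ depends only on what was received before $t$.

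*Ideal feedback.* At time $t$, node $r$ knows $Y_r(t)$ and every $Y_{r'}(t')$ with $r'\ge r$ and $t'<t$. Node $0$ knows all past outputs and, in advance, all source bits.

*Scheme.* A scheme specifies the inputs and estimates of all nodes at all times. It may use common randomness, independent of the source and the noise. Ours shares randomness only between neighbors.

**Remark 1 (intermediate models).** Ideal feedback can simulate noisy feedback, by counting the backward noise as common randomness. In our scheme, what a receiver sends back is a function of its channel outputs and the common randomness, so noiseless local feedback can also implement it. Our main theorems therefore hold for the feedback model of [1] too, with delayed or instantaneous hops.

### B. Performance Measures

*Error probability.* Let $P_e(r,\Delta)$ be the supremum over $i$ of the probability that node $r$ errs on $B(i)$ at time $t_i+\Delta$.

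*Streaming information velocity.* As in [1], a velocity $v$ is *achievable* if some scheme has $P_e(r,\lfloor r/v\rfloor)\to0$ as $r\to\infty$. The supremum of achievable velocities is $\mathrm{IV}(R)$.

*Error exponent.* We set

$$E(R,v)=\sup_{\text{schemes}}\ \liminf_{r\to\infty}\,-\frac1r\log P_e\big(r,\lfloor r/v\rfloor\big).$$

*Single message.* Let $N^*(r,t,\varepsilon)$ be the largest number of uniform bits, all available at time $0$, that node $r$ can decode at time $t$ with block error probability at most $\varepsilon$.

## III. Detailed Work Overview

For independent standard Brownian motions $\mathsf B_1,\mathsf B_2,\ldots$, define the last-passage value

$$L_r=\max_{0=s_0\le s_1\le\cdots\le s_r=1}\ \sum_{k=1}^r\big[\mathsf B_k(s_k)-\mathsf B_k(s_{k-1})\big].$$

We use three known facts.

1. $L_r$ is distributed as the largest eigenvalue of an $r\times r$ Hermitian matrix $H_r$ with density proportional to $e^{-\operatorname{tr}H^2/2}$ [17], [18].
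2. $L_r/\sqrt r\to2$ in probability, and for $y>2$ [19, Thm. 2.6.6],
$$\lim_{r\to\infty}\frac1r\log\Pr(L_r>y\sqrt r)=-\mathcal I(y),\qquad \mathcal I(y)=\int_2^y\sqrt{z^2-4}\,dz. \tag{3}$$
3. For real $s$ [20, Thm. 2.5],
$$\mathbb E\operatorname{tr}e^{sH_r}=e^{s^2/2}\sum_{k=0}^{r-1}\binom r{k+1}\frac{s^{2k}}{k!}. \tag{4}$$

Integration gives $\mathcal I(2/\sqrt\beta)=\mathcal E(\beta)$.

The following heuristic explains (1). Suppose each channel were a server completing $\imath(X,Y)$ nats of work per use. Then $r$ servers in tandem would deliver about $Ct-\sqrt{\mathsf Vt}\,L_r\approx Ct-2\sqrt{\mathsf Vrt}$ nats in $t$ steps. Against arrivals at rate $R$, the backlog would be

$$\max_t\big\{2\sqrt{\mathsf Vrt}-\delta t\big\}=\mathsf Vr/\delta,$$

which is a delay of about $\mathsf V/(C\delta)$ per hop.

Three obstacles stand between this picture and a proof. First, packets must be much shorter than $1/\delta$, so even one nat of overhead per packet would exceed the rate margin. Second, an infinite line makes infinitely many decoding errors, and these must be repaired without slowing the stream. Third, an arbitrary relay need not behave like a queue. The next three sections remove these obstacles in turn.

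## IV. Transmission over a Single Channel

Let $P$ attain $\mathsf V$. Since $C>0$, there is a function $\phi$ with $|\phi|\le\frac12$ and $\int\phi\,dP=0$ for which $g(y)=\mathbb E_P[\phi(X)\mid Y=y]$ is not almost surely zero. For a *tilt* $\alpha\in[-1,1]$, put $P_\alpha=(1+\alpha\phi)P$. Its output law is $(1+\alpha g)Q$. Let $f(\alpha,\cdot)$ map a uniform variable on $[0,1]$ to $P_\alpha$.

Achievability uses only the following properties:

- (a) $\imath(X,Y)$ has mean $C$ under every $P_\alpha$.
- (b) Under $P$, it has variance $\mathsf V$ and a finite moment generating function near zero.
- (c) $\gamma_0=\int g^2\,dQ>0$.

Set

$$\lambda=\lfloor\delta^{-1/5}\rfloor,\qquad \ell=2\lambda^4,\qquad J=\lceil\delta^{-2}\rceil,\qquad K=\lceil2\ell C/\log2\rceil.$$

Time is divided into *slots* of length $\ell$. The first half of a slot consists of $\lambda^3$ *rounds* of length $\lambda$. The first use of a round is a *flag use*, and the last is a *query use*. All other uses are *ordinary*. Each backward bit is repeated $\lfloor\sqrt\lambda/2\rfloor$ times, using two inputs with different output laws, so it is lost with probability at most $e^{-c\sqrt\lambda}$.

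For every time $t$ and finite binary string $u$, the common randomness supplies a uniform variable $\omega_t(u)\in[0,1]$ and a fair bit $a_t(u)$, all independent. Let $\imath_j$ be the sum of $\imath(X,Y)$ over slot $j$. The slot is *typical* if $|\imath_j-\ell C|\le\ell^{2/3}/3$.

**Scheme 1 (a session).** In slot $j\ge1$ the sender has a packet $u_j$, which is either a string of $k_j$ bits or the empty *idle* packet. The receiver holds normalized weights $\pi$ on the possible values of the previous packet $u_{j-1}$. Initially, $u_0$ is known to be idle.

*Transmission.* The input is $X_t=f(\alpha_t,\omega_t(u_j))$. The tilt is $\alpha_t=a_t(u_{j-1})-\hat q_t$ at query uses and zero elsewhere.

*Queries.* During the round ending at $t$, the receiver sends back an approximation $\hat q_t\in[0,1)$ of
$$q_t=\sum_u\pi(u)a_t(u),$$
using $\lceil\sqrt\lambda\rceil$ binary digits. On seeing $Y_t$, it multiplies each $\pi(u)$ by $1+(a_t(u)-\hat q_t)g(Y_t)$ and normalizes.

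*Decoding.* At mid-slot, the receiver decodes $u_{j-1}$ as a value of largest weight. It can then compute $\imath_{j-1}$ and the tilts of slot $j$. At the end of the slot it sets
$$\pi(u)\propto\prod_{t\text{ in slot }j}W\big(Y_t\mid f(\alpha_t,\omega_t(u))\big)$$
on the $2^{k_j}+1$ values of $u_j$.

*Packet sizes.* We take $k_1=\lceil(\ell C+\ell^{2/3})/\log2\rceil$. In the second half of slot $j$, the receiver sends back the size $k_{j+1}$ defined by
$$k_1+\cdots+k_{j+1}=\big\lceil(\imath_1+\cdots+\imath_{j-1}+2\ell C+\ell^{2/3})/\log2\big\rceil .$$

Each slot thus carries slightly more than can be decoded, and the following slot resolves the remainder. For small $\delta$, as long as the slots are typical, we have $1\le k_j\le K$ and

$$0\le D_j\le2\ell^{2/3},\qquad D_j\triangleq\sum_{s\le j}(k_s\log2-\imath_s). \tag{5}$$

In particular, no overhead accumulates from packet to packet.

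**Lemma 1.** Suppose that all backward bits arrive correctly and that each $u_j$ is determined before slot $j$ starts. For small $\delta$, the probability of an atypical slot or a decoding error within the first $J$ slots is at most $e^{-c\sqrt\lambda}$.

The proof appears in Appendix A. It shows that the information spent on resolving one packet is exactly what the next packet loses, up to the rounding of $q_t$.

## V. Streaming

### A. A Self-Correcting Relay

We use Schulman's tree codes [13]. For every finite alphabet $\Sigma$, there is a causal encoding of sequences over $\Sigma$ into sequences over an alphabet of size $|\Sigma|^{O(1)}$ with this property: if two inputs of equal length first differ at the $d$th position from the end, their encodings differ in at least $d/2$ of the last $d$ positions.

**Scheme 2.** Node $r$ keeps a binary string $A_r$, initially empty. The string $A_0$ consists of the bits that have arrived. Let $A_r(j)$ be the string at the end of slot $j$. Node $r$ reads its estimates from the latest such string, guessing zero for missing bits. Every channel runs the following protocol.

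*Alarms.* In each slot the sender either continues its session of Scheme 1 or sends an *alarm*. An alarm is an idle packet with tilt $1$ at the flag uses and $0$ elsewhere. After an alarm, the sender starts a new session.

At mid-slot, the receiver detects an alarm if the average of $g(Y_t)$ over the flag uses exceeds $\gamma_0/2$. It then deletes the last $K$ bits of its string (all of them, if there are fewer) and starts a new session in the next slot. Otherwise, it appends the packet just decoded. Both sides start their first session in slot $1$.

*Records.* Each side keeps a record of its current session. The record contains the starting slot, the sizes and values $\hat q_t$ used so far, and all packets except the newest. The sender records the packets sent, and the receiver those decoded.

*Requests.* The receiver raises a *request* whenever it computes an atypical $\imath_{j-1}$, and in every slot whose global index is a multiple of $J$. A request stays pending until a later alarm is detected. Meanwhile, the receiver uses packet size $1$.

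*Report.* In the second half of each slot, the receiver sends back:

- the next packet size, and whether a request is pending;
- a tree-code symbol encoding the change in the length of its string;
- a $\lceil\sqrt\lambda\rceil$-bit hash of its string and record, computed with a fresh, uniformly random function.

*Decision.* The sender decodes the length of the receiver's string by minimum-distance decoding of all tree-code symbols so far. Let $A'$ be the prefix of its own string with that length, and let $u$ be the packet it has just sent. It continues in the next slot if and only if:

- no request is pending;
- $A'$ exists and, together with the sender's record, has the reported hash;
- the concatenation $A'u$ is a prefix of its string.

The next packet then consists of the bits following $A'u$. It is idle if too few bits are available.

### B. Achievable Error Exponent

Split a string into its longest correct prefix and the remaining *wrong part*. Let $\Phi_r(j)$ be $\log2$ times the length of the first minus the length of the second, for $A_r(j)$. If $\Phi_r(j)\ge i\log2$, then the first $i$ bits are correct.

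A *staircase* $\mathbf j$ is a sequence of integers $0\le j_0\le\cdots\le j_r=j$. For an array $G$, write

$$G(\mathbf j)=\sum_{k=1}^r\ \sum_{s=j_{k-1}+1}^{j_k}G_{k,s}.$$

**Lemma 2.** Fix $\theta>0$ and let $\delta$ be small enough. One can couple Scheme 2 with independent standard Gaussians $G_{r,s}$ so that, for some $\sigma^2\le\mathsf V\ell$ and each $r,j$, with probability at least $1-e^{-r\theta\sqrt\lambda/2}$,

$$\Phi_r(j)\ge\min_{\mathbf j}\big\{\Phi_0(j_0)+(C-\theta\delta)\ell(j-j_0)-\sigma G(\mathbf j)\big\}-\frac{\theta r}{\delta}. \tag{6}$$

If $A_0$ holds an infinite sequence from the start, then (6) holds with $j_0=0$ and with $\Phi_0(j_0)$ replaced by zero.

The proof appears in Appendix B. Combining the lemma with (4) gives the following, also proved there.

**Theorem 1.** With noisy feedback, for every $\beta\in(0,1)$,

$$\liminf_{R\uparrow C}E\big(R,\ \beta C(C-R)/\mathsf V\big)\ge\mathcal E(\beta).$$

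Scheme 2 attains this bound for all $\beta$ at once.

**Corollary 1.** Consider Gaussian channels with the constraint $\mathbb E[X_r(t)^2]\le\rho$ for all $r,t$, so that $C=\frac12\log(1+\rho)$. With noisy feedback, $\mathrm{IV}(R)>0$ for every $R<C$, and Theorem 1 holds with $\rho/(1+\rho)$ in place of $\mathsf V$.

*Proof.* Take $P=\mathcal N(0,\rho)$ and $\phi=\frac12\operatorname{sgn}$. Then $\imath=C+\frac12\big(Y^2/(1+\rho)-Z^2\big)$, which has variance $\rho/(1+\rho)$. Tilting does not change the law of $X^2$. Hence (a)–(c) hold, and every input has power $\rho$ whatever errors have occurred. Lower rates are handled by inserting dummy bits. ∎

## VI. Converse and Main Results

A *cut* assigns to each time $t\le T$ a channel $r(t)$, nondecreasing in $t$, and an output law $Q^{(t)}$. Its information is

$$\imath_{\text{cut}}=\sum_{t\le T}\log\frac{W\big(Y_{r(t)}(t)\mid X_{r(t)}(t)\big)}{Q^{(t)}\big(Y_{r(t)}(t)\big)}.$$

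For a finite family $\Pi$ of cuts, put $\imath^*=\min_\Pi\imath_{\text{cut}}+\log|\Pi|$. The minimizing cut may depend on all the noise.

**Lemma 3.** With ideal feedback, let node $r$ estimate $N$ source bits by time $T$, and let all cuts in $\Pi$ have $r(T)\le r$. For real $\gamma$ and $0\le\epsilon\le\frac12$,

$$\Pr(\text{at most }\epsilon N\text{ estimates are wrong})\le\Pr(\imath^*>\gamma)+2^{-N}e^{\gamma+Nh_{\mathrm b}(\epsilon)}.$$

The next lemma shows that no scheme can make $\imath^*$ behave better than Brownian percolation.

**Lemma 4.** Fix $\eta>0$ and $y>0$ with $y\ne2$. There are integers $h,M$ and a constant $c_0$ with the following property. For every large enough multiple $n$ of $M$ and every $b\ge1$, there is a family of cuts through channels $1,\ldots,bh$, with $T=bn$, for which every scheme with ideal feedback satisfies

$$\Pr\Big(\imath^*\le b\big(nC-y\sqrt{\mathsf Vhn}\big)\Big)\ge\Big(1-\frac{c_0}b\Big)p^b .$$

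Here $p=1$ if $y<2$, and $p=e^{-h(\mathcal I(y)+\eta)}$ if $y>2$.

Both lemmas are proved in Appendix C. Together with Section V, they yield our main results, proved in Appendix D.

**Theorem 2.** With either noisy or ideal feedback,

$$\lim_{R\uparrow C}\frac{\mathrm{IV}(R)}{C-R}=\frac C{\mathsf V},\qquad\lim_{R\uparrow C}E\big(R,\ \beta C(C-R)/\mathsf V\big)=\mathcal E(\beta)\quad(0<\beta<1).$$

**Theorem 3.** Fix $\varepsilon\in(0,1)$, and let $r\to\infty$ with $r/t\to0$. With either noisy or ideal feedback,

$$N^*(r,t,\varepsilon)\log2=tC-(2+o(1))\sqrt{\mathsf Vrt}.$$

**Remark 2 (erasure channels).** For erasure channels, (1) agrees with the queueing analysis of [5], and it shows that the global state information of [6] gives no first-order gain near capacity. The exponent depends on the regularity of the source. With Bernoulli arrivals, the delays at successive queues are independent and geometric, which gives the smaller limit $1/\beta-1+\log\beta$. It is stated in [5] that periodic arrivals have the same exponent as Bernoulli arrivals; Theorem 2 gives a larger value near capacity.

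## VII. Conclusion and Extensions

Near capacity, a long cascade with feedback is governed by two numbers, $C$ and $\mathsf V$. Table I summarizes the results. For example, a binary symmetric channel with crossover probability $\epsilon$ has $C=\log2-h_{\mathrm b}(\epsilon)$ and $\mathsf V=\epsilon(1-\epsilon)\log^2\frac{1-\epsilon}{\epsilon}$.

**Table I. Summary of the results.**

| Setting | Reference | Quantity | Asymptotic value |
|---|---|---|---|
| Streaming, $R\uparrow C$ | Thm. 2 | IV | $C(C-R)/\mathsf V$ |
| Streaming at $\beta$ times the IV | Thm. 2 | Exponent per hop | $\mathcal E(\beta)$ |
| Single message, $1\ll r\ll t$ | Thm. 3 | Loss relative to $tC$ | $2\sqrt{\mathsf Vrt}$ |
| Gaussian, mean power $\rho$, $R\uparrow C$ | Cor. 1 | IV | At least $C(C-R)(1+\rho)/\rho$ |

Several questions remain. First, we do not determine the IV at a fixed rate below capacity. Secondly, the converse does not cover a mean power constraint, under which a sender can raise its information density by raising its power; we do not claim that Corollary 1 is tight. Lastly, our streaming scheme uses common randomness and exhaustive decoding, and a deterministic, efficient version would be of interest.

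## Appendix A: Proof of Lemma 1

Let a genie reveal each packet just after it is decoded. This does not affect the first failure. Let $\mathcal T_j$ be the event that slots $1,\ldots,j$ are typical.

Each input has conditional law $P_{\alpha_t}\le\frac32P$. By (a) and (b),

$$\mathbb E\big[e^{\mu(\imath(X_t,Y_t)-C)}\mid\text{past}\big]\le e^{O(\mu^2)}\qquad(|\mu|\le c). \tag{7}$$

Hence a slot is atypical with probability at most $2e^{-c\ell^{1/3}}$.

For a true packet $u$, call $(1-\pi(u))/\pi(u)$ the *odds*. Let $\Omega_j$ be the odds of $u_j$ at the end of slot $j$, with $\Omega_0=0$.

*Step 1: queries contract the odds.* Consider a query about $u_j$, with nonzero odds. Let $\bar\alpha$ be the weighted average of $a_t(u)-\hat q_t$ over $u\ne u_j$. The query multiplies the odds by $(1+\bar\alpha g(Y_t))/(1+\alpha_tg(Y_t))$, and $Y_t$ has law $(1+\alpha_tg)Q$. Given the bits $a_t$, the square root of this factor has mean

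$$\int\sqrt{(1+\bar\alpha g)(1+\alpha_tg)}\,dQ\le1-\frac{\gamma_0}{12}(\bar\alpha-\alpha_t)^2 .$$

Here we used $(\sqrt x-\sqrt{x'})^2\ge(x-x')^2/6$ for $x,x'\in[0,\frac32]$.

Now $|\bar\alpha-\alpha_t|$ is the fraction of the wrong weight whose bit differs from $a_t(u_j)$. Its mean is $\frac12$, so its mean square is at least $\frac14$. Each query therefore multiplies the expected square root of the odds by at most $1-\gamma_0/48$.

*Step 2: the odds do not build up.* Let $\mathcal F$ be generated by the history before slot $j$ and by the tilts, inputs and outputs of slot $j$. The variables $\omega_t(u)$ of that slot with $u\ne u_j$ are independent of $\mathcal F$. There are $2^{k_j}$ such values $u$, so

$$\mathbb E[\Omega_j\mid\mathcal F]=2^{k_j}e^{-\imath_j}\prod_{t\text{ in slot }j}\big(1+\alpha_tg(Y_t)\big).$$

Each query multiplies the weight of $u_{j-1}$ by

$$\frac{1+\alpha_tg(Y_t)}{1+(q_t-\hat q_t)g(Y_t)}.$$

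That weight starts at $1/(1+\Omega_{j-1})$ and never exceeds one. The product above is therefore at most $\chi(1+\Omega_{j-1})$, where $\chi=(1+2^{-\sqrt\lambda})^{\lambda^3}$.

Put $\Gamma_j=e^{-D_j}(1+\Omega_j)\mathbf 1_{\mathcal T_j}$, with $\Gamma_0=1$. Since $2^{k_j}e^{-\imath_j}=e^{D_j-D_{j-1}}$ and $D_j\ge0$ on $\mathcal T_j$,

$$\mathbb E\Gamma_j\le1+\chi\,\mathbb E\Gamma_{j-1}.$$

Thus $\mathbb E\Gamma_j\le(J+1)\chi^J\le2(J+1)$ for $j\le J$.

*Step 3.* A decoding error requires final odds of at least one. By Step 1, (5) and Step 2,

$$\Pr(u_j\text{ is misdecoded},\ \mathcal T_j)\le e^{-\gamma_0\lambda^3/48}\,\mathbb E\big[\sqrt{\Omega_j}\,\mathbf 1_{\mathcal T_j}\big]\le e^{-\gamma_0\lambda^3/48+\ell^{2/3}}\sqrt{2(J+1)}.$$

As $\ell^{2/3}=O(\lambda^{8/3})$ and $J=O(\lambda^{10})$, a union bound completes the proof. ∎

## Appendix B: Proofs for Section V

We begin with two auxiliary lemmas.

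A session is *intact* if it began with an alarm that was both sent and detected (or in slot $1$), and since then:

- no alarm has been sent or detected, and no request has been raised;
- every size and every $\hat q_t$ used was received correctly;
- every decoded packet was correct.

At a report, the current session is intact exactly when the two records agree and no request is pending.

A slot of a channel is *faulty* if one of the following occurs in it.

- **F1.** A backward bit is received wrongly.
- **F2.** The alarm detector errs.
- **F3.** The receiver's string and record differ from those the sender would form using the true length, but have the same hash.
- **F4.** The tree decoder errs.
- **F5.** A session intact until mid-slot ceases to be so through a decoding error or an atypical slot.
- **F6.** The slot index is a multiple of $J$.

Let $F_r(j',j)$ count the faulty slots of channel $r$ in $(j',j]$. Let $\imath_{r,s}$ be the information density of its slot $s$, and put $\bar\imath_{r,s}=\min\{\imath_{r,s},2\ell C\}$.

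**Lemma 5.** There is a constant $c_1$ such that, for all $r\ge1$ and $j\ge0$, some $j'\le j$ satisfies

$$\Phi_r(j)\ge\Phi_{r-1}(j')+\sum_{s=j'+1}^j\bar\imath_{r,s}-c_1\ell\big(1+F_r(j',j)\big).$$

*Proof.* Every $\Phi_r$ changes by at most $K\log2=O(\ell)$ per slot. Call slot $s$ *starved* if

$$\Phi_{r-1}(s-1)\le\Phi_r(s-1)+2K\log2.$$

Let $j'$ be the last starved slot up to $j$, or $0$ if there is none. Then $\Phi_r(j')\ge\Phi_{r-1}(j')-O(\ell)$.

The faulty slots split $(j',j]$ into at most $1+F_r(j',j)$ runs of slots that are neither faulty nor starved. It suffices to show that over each run, $\Phi_r$ grows by at least $\sum\bar\imath_{r,s}-O(\ell)$.

Discard the first slot of a run. Each later slot follows a fault-free report. So the sender continues exactly when the session is intact and the receiver's string, followed by the packet just sent, is a prefix of the sender's string.

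Suppose that $A_r$ has a wrong part at the start of a slot. It cannot be a prefix of $A_{r-1}$, since that would give $\Phi_{r-1}\le\Phi_r$. The slot is therefore an alarm. Each such alarm, except possibly the last, deletes $K$ bits of the wrong part and raises $\Phi_r$ by $K\log2\ge\bar\imath_{r,s}$.

Suppose instead that $A_r$ is entirely correct. As the slot is not starved, the correct prefix of $A_{r-1}$ extends more than $2K$ bits beyond $A_r$. There are two cases.

- The slot is an alarm. Then $A_r$ stays correct, and an intact session begins with no packet outstanding.
- The sender continues. Then the outstanding packet is correct and is appended, the new packet is correct and not idle, and the session stays intact.

In both cases, the sender continues in the next slot of the run.

Apart from at most three slots, the run thus consists of alarms that each gain $K\log2$, followed by a stretch of one intact session. All packets sent in that stretch are appended, except the last. By (5), they contribute at least $\sum\bar\imath_{r,s}-O(\ell)$ over the stretch. ∎

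The ordinary uses have independent inputs of law $P$, across all times and channels, whatever faults occur. Put $\sigma^2=\mathsf V(\ell-2\lambda^3)$. By the Komlós–Major–Tusnády theorem [21], the sum of $C-\imath(X,Y)$ over the ordinary uses of a slot can be written as $\sigma G_{r,s}+\eta_{r,s}$, where $G_{r,s}$ is standard Gaussian and

$$\Pr\big(|\eta_{r,s}|>O(\log\ell)+x\big)\le O(e^{-cx})\qquad(x\ge0).$$

We make these couplings independently for all $(r,s)$. Define

$$U_r(j',j)=\sum_{s=j'+1}^j\big(\ell C-\bar\imath_{r,s}-\sigma G_{r,s}\big)+c_1\ell\big(1+F_r(j',j)\big).$$

**Lemma 6.** Let $\mu_0=\delta\sqrt\lambda$. Conditionally on the source and on all the randomness of channels $1,\ldots,r-1$,

$$\mathbb E\,e^{\mu_0U_r(j',j)}\le O(1)\,e^{O(\delta^2\ell)(j-j')}.$$

*Proof.* Nothing upstream depends on channel $r$. The conditioning therefore only fixes the strings $A_{r-1}(s)$. Write $d=j-j'$. We split $U_r$ into four parts. By Hölder's inequality, it suffices to bound each with $4\mu_0$ in place of $\mu_0$.

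1. The errors $\eta_{r,s}$ are independent and centered. They contribute $\exp\{O(\mu_0^2\log^2\ell)d\}$.
2. By (7), the flag and query uses contribute $\exp\{O(\mu_0^2\lambda^3)d\}=\exp\{O(\delta^2\ell)d\}$.
3. The truncation adds $(\imath_{r,s}-2\ell C)^+$ per slot. For a small constant $\mu_1\ge4\mu_0$, we have $e^{4\mu_0x^+}\le1+e^{\mu_1x}$. By (7), this part contributes $(1+e^{-c\ell})^d$.
4. The last part is $c_1\ell(1+F_r(j',j))$, which we now bound.

Let $\varepsilon_0=e^{-c\sqrt\lambda}$. Given the past, each of F1–F3 has probability at most $\varepsilon_0$. For F2 this follows from Hoeffding's inequality, since $g(Y_t)$ has mean $\gamma_0$ at the flag uses of an alarm and mean zero otherwise.

An intact session agrees with an instance of Lemma 1 run on the same randomness, which we complete with idle packets once the session ceases to be intact. It lasts at most $J$ slots. Given the history at its start, it therefore ends in F5 with probability at most $\varepsilon_0$. At most $d+1$ sessions meet the window. Hence each of the counts of F1, F2, F3 and F5 is stochastically at most $1+\mathrm{Bin}(d,\varepsilon_0)$.

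For F4, let $e_s$ indicate F1, and put $Z_0=0$ and $Z_s=(Z_{s-1}+5e_s-1)^+$. If the tree decoder errs in slot $s$, then for some $k\ge1$ at least $k/4$ of the last $k$ symbols were corrupted. This forces $Z_s>0$. Summing the recursion shows that the window has at most $Z_{j'}+5\sum_{s=j'+1}^je_s$ slots with $Z_s>0$. Moreover,

$$\mathbb E\,e^{Z_{j'}}\le\sum_{k\ge0}\big(e^{-1}(1+e^5\varepsilon_0)\big)^k\le2 .$$

Finally, F6 occurs at most $1+d/J$ times. Since $\mu_0\ell\to0$ and $\varepsilon_0\le\delta^2$, another use of Hölder's inequality bounds the contribution of the last part by $O(1)e^{O(\delta^2)d}$. ∎

*Proof of Lemma 2.* Iterating Lemma 5 gives (6) with $\theta r/\delta$ replaced by

$$\mathcal U=\max_{\mathbf j}\sum_{k=1}^r\big[U_k(j_{k-1},j_k)-\theta\delta\ell(j_k-j_{k-1})\big].$$

Bound the maximum of the exponentials by their sum, and apply Lemma 6 from the last channel to the first. For small $\delta$,

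$$\mathbb E\,e^{\mu_0\mathcal U}\le\Big(O(1)\sum_{d\ge0}e^{-(\theta\sqrt\lambda-O(1))\delta^2\ell d}\Big)^r\le\delta^{-2r}.$$

Markov's inequality gives $\Pr(\mathcal U>\theta r/\delta)\le\delta^{-2r}e^{-\theta r\sqrt\lambda}\le e^{-r\theta\sqrt\lambda/2}$.

If $A_0$ is infinite, channel $1$ is never starved. Its bound in Lemma 5 then starts from $j'=0$ and $\Phi_1(0)=0$. ∎

*Proof of Theorem 1.* Fix a small $\theta>0$. Let $v=\beta C\delta/\mathsf V$ and $\Delta=\lfloor r/v\rfloor$. For bit $i$, put $j=\lfloor(t_i+\Delta)/\ell\rfloor$ and

$$\mathcal G=\max_{\mathbf j}\big\{\sigma G(\mathbf j)-(1-\theta)\delta\ell(j-j_0)\big\}.$$

An error implies $\Phi_r(j)<i\log2\le R\ell j-R(\Delta-\ell)$. Also, $\Phi_0(j_0)\ge R\ell j_0-\log2$. If (6) holds, an error therefore implies

$$\mathcal G\ge R(\Delta-\ell)-\log2-\frac{\theta r}\delta\ge\Big(\frac{\mathsf V}\beta-2\theta\Big)\frac r\delta \tag{8}$$

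for small $\delta$, since $\ell=o(1/\delta)$.

Let $\tau=\sqrt{1-\beta}$ and $w=(1-\tau)/(2\tau)$. Substituting $s^{2k}/k!\le e^{ws^2}w^{-k}$ in (4) gives, for $s\ge0$,

$$\mathbb E\,e^{sL_r}\le w\,e^{s^2/(2\tau)}\Big(\frac{1+\tau}{1-\tau}\Big)^r .$$

View the $G_{k,s}$ as Brownian increments. For fixed $d=j-j_0$, the maximum of $G(\mathbf j)$ is then stochastically at most $\sqrt d\,L_r$. Take $\mu=2\tau(1-2\theta)\delta/\mathsf V$ and sum over $d$:

$$\mathbb E\,e^{\mu\mathcal G}\le w\Big(\frac{1+\tau}{1-\tau}\Big)^r\sum_{d\ge0}e^{-\mu\theta\delta\ell d}.$$

The last sum is finite and independent of $r$ and $i$. By (8), Markov's inequality and Lemma 2,

$$E(R,v)\ge\min\Big\{\frac{\theta\sqrt\lambda}2,\ \ 2\tau(1-2\theta)\Big(\frac1\beta-\frac{2\theta}{\mathsf V}\Big)-\log\frac{1+\tau}{1-\tau}\Big\}.$$

Let $\delta\to0$ and then $\theta\to0$. ∎

## Appendix C: Proofs of Lemmas 3 and 4

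*Proof of Lemma 3.* For one cut, let $\mathbb Q$ be the law of the network when each $Y_{r(t)}(t)$ is drawn independently from $Q^{(t)}$. The log-likelihood ratio of the true law with respect to $\mathbb Q$ is $\imath_{\text{cut}}$.

Under $\mathbb Q$, the common randomness and the outputs $Y_{r'}(t)$ with $r'\ge r(t)$ are jointly independent of the source. This follows by induction on $t$, and then on $r'$. Indeed, $r(\cdot)$ is nondecreasing, so the input of a channel $r'>r(t)$ is computed from variables already in this collection.

The estimates of node $r$ are also functions of this collection. The event in the lemma thus has $\mathbb Q$-probability at most $2^{-N}e^{Nh_{\mathrm b}(\epsilon)}$. Its intersection with $\{\imath_{\text{cut}}\le\gamma-\log|\Pi|\}$ has true probability at most $e^\gamma/|\Pi|$ times that bound. Sum over the cuts. ∎

*Proof of Lemma 4.*

*Step 1: parameters.* Choose $y'>y$ on the same side of $2$. If $y>2$, require also that $\mathcal I(y')<\mathcal I(y)+\eta$. By Fact 2 of Section III and $L_h\ge\mathsf B_1(1)$, we can choose $h$ so that

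$$\mathbb EL_h>y'\sqrt h\quad\text{if }y<2,\qquad\qquad\Pr(L_h>y'\sqrt h)>p\quad\text{if }y>2. \tag{9}$$

Let $L_{h,M}$ be $L_h$ with the times $s_k$ restricted to multiples of $1/M$. It converges to $L_h$ almost surely and in mean. Fix $M$ so that (9) holds for $L_{h,M}$, and fix $\sigma_0^2<\mathsf V$ with $\sigma_0y'>y\sqrt{\mathsf V}$. Constants below may depend on these choices.

The input laws $P'$ with $\int V_x\,dP'\le\sigma_0^2$ form a weakly compact set, and none of them achieves capacity. For such a $P'$, let $Q'=\frac12(Q+P'W)$. By convexity,

$$\int\mathbb D(W_x\|Q')\,dP'\le\tfrac12C+\tfrac12I(P',W)<C .$$

By continuity and compactness, there is a finite family $\mathcal Q$ containing $Q$ such that

$$\int V_x\,dP'\le\sigma_0^2\quad\Longrightarrow\quad\min_{Q'\in\mathcal Q}\int\mathbb D(W_x\|Q')\,dP'\le C-c. \tag{10}$$

*Step 2: boxes.* Box $i$, for $1\le i\le b$, consists of channels $(i-1)h+1,\ldots,ih$ during times $(i-1)n+1,\ldots,in$. Divide its duration into $M$ periods of length $m=n/M$. A *cell* $e$ is one channel of the box during one period.

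Our cuts pass through the boxes in order. In each period they use one cell and one law from $\mathcal Q$. Thus $\log|\Pi|=O(b)$.

Let $\imath_{e,Q'}$ be the sum of $\log(W/Q')$ over cell $e$, and put

$$\xi_e=\frac{\min_{Q'\in\mathcal Q}\imath_{e,Q'}-mC}{\sqrt m},\qquad\Lambda(z)=\min_{1\le r_1\le\cdots\le r_M\le h}\ \sum_{k=1}^Mz_{(r_k,k)}.$$

The least information of a cut within the box is $nC+\sqrt m\,\Lambda(\xi)$. The function $\Lambda$ is concave, nondecreasing and Lipschitz. For a standard Gaussian array $G$, the variable $-\Lambda(G)$ is distributed as $\sqrt M\,L_{h,M}$.

In Steps 3 and 4, we consider one box and condition on the history before it. All bounds are uniform over schemes and histories.

*Step 3: separating a Gaussian part.* Give each cell a budget $a_e=\sigma_0^2$ and two sums $z_e=z'_e=0$. Process the channel uses of the box in causal order. A use with input $x$ and output $Y$ has the centered increment

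$$\big(\imath(x,Y)-\mathbb D(W_x\|Q)\big)/\sqrt m .$$

If $a_e\ge V_x/m$, add this increment to $z_e$ and subtract $V_x/m$ from $a_e$. Otherwise, add it to $z'_e$. At the end, set $\zeta_e=z_e+\sqrt{a_e}\,G'_e$, with fresh standard Gaussians $G'_e$. The vectors $\zeta$ and $z'$ have bounded second moments.

We claim that $\rho_e=(\xi_e-\zeta_e-z'_e)^+$ satisfies

$$\mathbb E\rho_e\to0\quad(m\to\infty),\qquad\mathbb E\rho_e^2=O(1). \tag{11}$$

Suppose first that the inputs of the cell have $\sum V_x>\sigma_0^2m$. Then some use exceeded the budget, so the final $a_e$ is $O(1/m)$. Since $\mathbb D(W_x\|Q)\le C$, we have $\xi_e\le z_e+z'_e$. Hence $\rho_e\le O(m^{-1/2})|G'_e|$.

Otherwise, apply (10) to the empirical law of the inputs. It gives $\rho_e\le(S_e-c\sqrt m)^+$. Here $S_e$ is $|\zeta_e|+|z'_e|$ plus the sum over $Q'\in\mathcal Q$ of the absolute martingale parts of $\imath_{e,Q'}/\sqrt m$. Since $\mathbb ES_e^2=O(1)$, (11) follows.

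*Step 4: the limit law.* For a fixed real vector $\vartheta$, follow the process

$$\Psi=\exp\Big\{\mathrm i\langle\vartheta,z\rangle-\tfrac12\sum_e\vartheta_e^2a_e\Big\},\qquad|\Psi|\le1 .$$

A use assigned to $z$ leaves $z'$ unchanged and multiplies $\Psi$ by a factor of conditional mean $1+O(m^{-3/2})$. A use assigned to $z'$ leaves $\Psi$ unchanged and has a conditionally centered increment. There are $O(m)$ uses. Averaging also over $G'$, we obtain

$$\mathbb E\,e^{\mathrm i\langle\vartheta,\zeta\rangle}=e^{-\sigma_0^2|\vartheta|^2/2}+O(m^{-1/2}),\qquad\mathbb E\big[z'_e\,e^{\mathrm i\langle\vartheta,\zeta\rangle}\big]=O(m^{-1/2}).$$

Consider any weak limit of $(\zeta,z')$ as $m\to\infty$, along any sequence of schemes and histories. By uniform integrability and uniqueness of Fourier transforms, in this limit $\zeta$ is distributed as $\sigma_0G$ and $\mathbb E[z'\mid\zeta]=0$. By concavity, the limit also satisfies $\mathbb E[\Lambda(\zeta+z')\mid\zeta]\le\Lambda(\zeta)$.

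Let $\mathcal A$ be the sure event if $y<2$, and the event $\{\Lambda(\zeta)<-\sigma_0y'\sqrt{Mh}\}$ if $y>2$. Put

$$\Xi=\Lambda(\zeta+z')+\sum_e\rho_e\ \ge\ \Lambda(\xi).$$

The variable $\Lambda(G)$ has no atoms. The preceding limit, (9) and (11) therefore show that for large $m$,

$$\Pr(\mathcal A)\ge p,\qquad\mathbb E[\Xi\mid\mathcal A]\le-\sigma_0y'\sqrt{Mh}+o(1),\qquad\mathbb E[\Xi^2\mid\mathcal A]=O(1). \tag{12}$$

*Step 5: chaining the boxes.* Let $\tilde{\mathbb P}$ be obtained by conditioning each box in turn, given its history, on its event $\mathcal A$. By (12), its density with respect to the true law is at most $p^{-b}$. Also,

$$\imath^*\le bnC+\sqrt m\sum_{i=1}^b\Xi_i+O(b).$$

Under $\tilde{\mathbb P}$, subtracting conditional means from the $\Xi_i$ gives martingale differences of bounded variance. Recall that $\sigma_0y'>y\sqrt{\mathsf V}$. For large $m$, Chebyshev's inequality and (12) give

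$$\imath^*\le b\big(nC-y\sqrt{\mathsf Vhn}\big)$$

with $\tilde{\mathbb P}$-probability at least $1-c_0/b$. The density bound completes the proof. ∎

## Appendix D: Proofs of Theorems 2 and 3

*Proof of Theorem 2.* Since $\mathcal E(\beta)>0$ for $\beta<1$, Theorem 1 gives both lower bounds. By Remark 1, it suffices to prove the upper bounds with ideal feedback.

Let $v=\beta C\delta/\mathsf V$ with $\beta\ne1$. Choose $y>2/\sqrt\beta$, with $y<2$ if $\beta>1$. Apply Lemma 4, with a multiple $n$ of $M$ that satisfies

$$n\sim\frac{y^2\mathsf Vh}{4\delta^2}\qquad(\delta\to0).$$

Put $r=bh$ and $\gamma=b(nC-y\sqrt{\mathsf Vhn})$. Let $N$ be the number of bits due at node $r$ by time $bn$. Then $N\log2=Rb(n-h/v)+O(1)$, and

$$N\log2-\gamma=b\Big(y\sqrt{\mathsf Vhn}-\delta n-\frac{Rh}v\Big)+O(1).$$

As $\delta\to0$, the bracket is asymptotic to $(y^2/4-1/\beta)\,h\mathsf V/\delta$. Thus, for all small $\delta$ and large $b$,

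$$N\log2-\gamma\ge cb/\delta, \tag{13}$$

where $c$ does not depend on $\delta$ or $b$. Now fix a small $\delta$ and let $b\to\infty$, so that $N=O(b)$.

If $\beta>1$, then $p=1$. Choose $\epsilon>0$ so small that $Nh_{\mathrm b}(\epsilon)\le cb/(2\delta)$. By Lemmas 3 and 4 and (13), more than $\epsilon N$ estimates are wrong with probability tending to one. Hence $P_e(r,\lfloor r/v\rfloor)$ does not tend to zero. Neither $v$ nor any larger velocity is achievable, which proves (1).

If $\beta<1$, use Lemma 3 with $\epsilon=0$ and a union bound over the bits:

$$N\,P_e\big(r,\lfloor r/v\rfloor\big)\ge\Big(1-\frac{c_0}b\Big)e^{-r(\mathcal I(y)+\eta)}-e^{-cb/\delta}.$$

For small $\delta$ the second term is negligible, so $E(R,v)\le\mathcal I(y)+\eta$. Let $\eta\downarrow0$ and $y\downarrow2/\sqrt\beta$. ∎

*Proof of Theorem 3.* For achievability, run Scheme 2 with parameter $\delta=\sqrt{r/t}$. Let $A_0$ be the message followed by zeros, and let $j=\lfloor t/\ell\rfloor$. The maximum of $G(\mathbf j)$ is stochastically at most $\sqrt j\,L_r$, and $L_r/\sqrt r\to2$ in probability. By Lemma 2, with probability tending to one,

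$$\Phi_r(j)\ge tC-C\ell-2\theta\sqrt{rt}-(2+\theta)\sqrt{\mathsf Vrt}.$$

Here $\ell=o(\sqrt{t/r})$ and $\theta>0$ is arbitrary, which gives the lower bound.

For the converse, apply Lemma 4 with $y<2$, $b=\lfloor r/h\rfloor$ and $n=M\lceil t/(bM)\rceil$. Both $b$ and $n$ tend to infinity, and $t\le bn\le t+O(r)$. Lemma 3 with $\epsilon=0$ and $\gamma=b(nC-y\sqrt{\mathsf Vhn})$ gives $1-\varepsilon\le c_0/b+2^{-N^*}e^\gamma$. Therefore

$$N^*\log2\le\gamma+O(1)\le tC+O(r)-(y-o(1))\sqrt{\mathsf Vrt}.$$

Since $r=o(\sqrt{rt})$, letting $y\uparrow2$ completes the proof. ∎
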